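\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lo}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Sharp Convergence Rate for $\D_p$]{The Sharp Rate of Convergence in the Discrete Stochastic Approximation of the Dominative $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many nonlinear elliptic equations arise as limits of games or controlled random walks with a small step $\eps$; see \cite{PS08,PSSW09,MPR12}. The limit is usually identified by compactness, which says nothing about the size of the error. For the \emph{Dominative $p$-Laplace Equation} we determine the order of the error and, when the data are smooth, its leading term.

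Let $N\ge2$ and $2\le p<\infty$. The operator in question, due to Brustad \cite{B20}, is
\[
\D_pu:=\Delta u+(p-2)\lambda_N(D^2u),
\]
where $\lambda_N$ is the largest eigenvalue. Brustad, Lindqvist and Manfredi \cite{BLM} attached the following process to it. Put $q=(N+2)/(N+p)$. A \emph{control} is a Borel map $\sigma\colon\oO\to\mathbb{S}^{N-1}$. From $x_n\in\oO$ the walk moves with probability $q$ to a uniformly distributed point of $B_\eps(x_n)$, and with probability $(1-q)/2$ to each of the points $x_n\pm\eps\sigma(x_n)$. At the first time $\tau$ with $x_\tau\notin\oO$ it stops, and the controller receives $F(x_\tau)$. The value is
\[
u_\eps(x):=\sup_\sigma\mathbb{E}^x_\sigma[F(x_\tau)].
\]
The main theorem of \cite{BLM} states that, for a bounded Lipschitz domain and Lipschitz data, $u_\eps$ tends uniformly to the solution of
\begin{equation}\label{dirichlet}
\D_pu=0\ \text{ in }\Omega,\qquad u=F\ \text{ in }\R^N\setminus\Omega .
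\end{equation}
It gives no rate.

Write $E_\eps=\sup|u_\eps-u|$, and let $\omega_u$, $\omega_F$ be the moduli of continuity of $u$ and $F$ on $\R^N$. For uniformly continuous $F$, and for every bounded open set with an exterior corkscrew condition, we prove
\begin{equation}\label{introbounds}
E_\eps\le C\omega_u(\eps),\qquad
\omega_u(\eps)\le C\Big(\sup_{0<s\le\eps}E_s+\omega_F(\eps)\Big).
\end{equation}
In the setting of \cite{BLM} this means that, for each $0<\gamma\le1$,
\[
E_\eps=O(\eps^\gamma)\quad\Longleftrightarrow\quad u\in C^{0,\gamma}(\oO).
\]
For smooth domains and data the rate is therefore $O(\eps)$. In that case we also obtain the expansion
\begin{equation}\label{introexp}
u_\eps=u+\eps w+o(\eps)\qquad\text{locally uniformly in }\Omega,
\end{equation}
where $w$ is determined by a one-dimensional boundary layer problem. The function $w$ vanishes identically only if $u$ and $F$ have the same normal derivative along $\partial\Omega$.

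The closest error estimates known to us concern finite difference schemes. Caffarelli and Souganidis \cite{CS08} obtained a small algebraic rate for general uniformly elliptic equations. For Bellman equations, Dong and Krylov \cite{DK05} reached the order $1$ in the whole space, with constant coefficients and a weak nondegeneracy condition. In smooth bounded domains Krylov \cite{K14} proved the order $2/3$ for uniformly elliptic Bellman equations; he allows variable coefficients, which we do not consider. Expansions like \eqref{introexp} are known for linear problems. See Jiang and Kennedy \cite{JK17} for the present walk with $N=p=2$, and Gobet and Menozzi \cite{GM10} for discretely stopped diffusions. We have not found \eqref{introbounds} or \eqref{introexp} in the literature for $p>2$.

The obstacle is that the Evans--Krylov theory provides only $C^{2,\alpha}$ estimates, and these degenerate at the boundary. We use Krylov's idea \cite{K97} of mollifying both $u$ and $u_\eps$, so that the equation and the scheme play symmetric roles. With second derivative bounds alone, this produces a relative error $\eps/r$ on a ball of radius $r$, which just fails to be summable over the scales. We therefore prove a $C^{2,\alpha}$ estimate for $u_\eps$, valid down to the scale $\eps$. It improves the local error to $(\eps/r)^\kappa$ with $\kappa>1$, and then the boundary layer dominates.

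For mean value equations of this type, H\"older estimates are due to Arroyo, Blanc and Parviainen \cite{ABP}, and $C^{1,\gamma}$ estimates to Blanc, Parviainen and Rossi \cite{BPR}. On lattices, $C^{2,\alpha}$ estimates were studied by Holtby \cite{H00}. Ours is derived from \cite{ABP} by the compactness method of Avellaneda and Lin \cite{AL89} and Caffarelli \cite{C89}.

\section{Statements of Results}

Throughout, $F\colon\R^N\to\R$ is bounded and uniformly continuous, and $\Omega\subset\R^N$ is bounded and open. We assume that there is $\mu\in(0,1)$ such that
\begin{equation}\label{cork}
\begin{gathered}
\text{for all $y\in\partial\Omega$ and $r>0$, the set $B_r(y)\setminus\oO$}\\
\text{contains a ball of radius $\mu r$.}
\end{gathered}
\end{equation}
Since $\Omega$ is bounded, it is enough to know this for small $r$, at the price of decreasing $\mu$. Lipschitz domains are thus included. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $N$, $p$ and $\mu$. We write
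\begin{gather*}
d(x)=\dist(x,\R^N\setminus\Omega),\qquad \Omega_\eps=\oO+\overline B_\eps,\qquad \Lambda=N+p-2,\\
\omega_v(r)=\sup\{|v(x)-v(y)|\colon x,y\in\R^N,\ |x-y|\le r\}.
\end{gather*}

For $|\xi|=1$ and $\eps>0$ let
\begin{gather*}
\M^\eps_\xi v(x)=q\fint_{B_\eps(x)}v\,dy+(1-q)\frac{v(x+\eps\xi)+v(x-\eps\xi)}2,\\
\Lo^\eps_\xi v=\frac{2(N+p)}{\eps^2}\big(\M^\eps_\xi v-v\big),\qquad
\Lo^0_\xi v=\Delta v+(p-2)\,\xi^TD^2v\,\xi .
\end{gather*}
Dropping the index $\xi$ means taking the supremum over $\xi$. In particular $\Lo^0=\D_p$. The operators $\M^\eps$ and $\Lo^\eps$ are sublinear, and we often use this in the form $\Lo^\eps(v-w)\ge\Lo^\eps v-\Lo^\eps w$. By Taylor's formula and the symmetry of the steps,
\begin{equation}\label{taylor}
|\Lo^\eps_\xi\phi(x)-\Lo^0_\xi\phi(x)|\le C\eps^2\sup_{B_\eps(x)}|D^4\phi|
\end{equation}
for smooth $\phi$. Hence $\Lo^\eps_\xi=\Lo^0_\xi$ on \emph{quadratics}, that is, polynomials of degree at most two, and $\Lo^\eps_\xi|x-x_0|^2=2\Lambda$ for every $\xi$.

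Besides the comparison principle and Perron's method for viscosity solutions \cite{CC95,CIL92}, the proofs use two known estimates.

\medskip\noindent
\textbf{(A)} (Evans--Krylov; \cite[Theorem 6.6]{CC95}.) If $G$ is convex and uniformly elliptic with $G(0)=0$, then every viscosity solution of $G(D^2v)=0$ in $B_1$ satisfies $\|v\|_{C^{2,\bar\alpha}(B_{1/2})}\le C\sup_{B_1}|v|$. Here $\bar\alpha\in(0,1)$ and $C$ depend only on $N$ and the ellipticity constants, which for us are always those of $\D_p$.

\medskip\noindent
\textbf{(B)} (\cite[Theorem 1.2]{ABP} for $\eps>0$; Krylov--Safonov, \cite[Proposition 4.10]{CC95}, for $\eps=0$.) There are $\eps_0,\gamma_0\in(0,1)$ and $C$, depending on $N$ and $p$, with the following property. Let $0\le\eps<\eps_0R$, and let $v$ be bounded and Borel in $B_{3R}$, and of class $C^2$ if $\eps=0$. If $\inf_\xi\Lo^\eps_\xi v\le0\le\sup_\xi\Lo^\eps_\xi v$ in $B_{2R}$, then
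\[
|v(x)-v(y)|\le C\Big(\frac{|x-y|+\eps}R\Big)^{\gamma_0}\sup_{B_{3R}}|v|,\qquad x,y\in B_R .
\]

We begin with the basic properties of the two problems. Part (ii) of the first lemma is stated in \cite{BLM} for Lipschitz domains and data. We include a proof because our hypotheses are weaker, and because the construction is needed again in a half-space.

\begin{lemma}\label{dpp}
{\rm(i)} Let $D$ be a bounded set and $h$ a bounded Borel function with $h\le\M^\eps h$ in $D$. Then $\sup_Dh\le\sup_{(D+\overline B_\eps)\setminus D}h$.

{\rm(ii)} The value $u_\eps$ is bounded and Borel, $u_\eps=\M^\eps u_\eps$ in $\oO$, and $u_\eps=F$ outside $\oO$.
\end{lemma}
\noindent(Proof in \S\ref{p:dpp}.)

\begin{lemma}\label{pde}
For every $f\in C(\partial\Omega)$ there is a unique solution $H[f]\in C(\oO)\cap C^2(\Omega)$ of $\D_pv=0$ with boundary values $f$. Let $u=H[F]$ in $\oO$ and $u=F$ elsewhere. The supremum defining $\omega_u$ may be restricted to pairs with at least one point outside $\Omega$, and there is $\beta=\beta(N,p,\mu)\in(0,1)$ such that
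\begin{equation}\label{modulus}
\omega_u(s)\le2\omega_F(r)+C(s/r)^\beta\omega_u(r),\qquad0<s\le r .
\end{equation}
In particular $\omega_u(s)\to0$ as $s\to0$.
\end{lemma}
\noindent(Proof in \S\ref{p:pde}.)

From now on we fix
\[
\alpha=\bar\alpha/2,\qquad\kappa=\frac4{4-\alpha}>1 .
\]
Solutions of the mean value equation may be discontinuous. Nevertheless, above the scale $\eps$ they behave like $C^{2,\alpha}$ functions.

\begin{theorem}\label{ek}
Let $0\le\eps\le r$. Let $v$ be a Borel function with oscillation at most $M$ in $B_{2r}(x_0)$, and suppose that $\Lo^\eps v=0$ in $B_r(x_0)$ (classically, if $\eps=0$). Then there is a quadratic $P$ with $|D^2P|\le CMr^{-2}$ and
\[
|v(x)-P(x)|\le CM\Big(\frac{|x-x_0|+\eps}r\Big)^{2+\alpha},\qquad x\in B_r(x_0).
\]
The constant depends only on $N$ and $p$.
\end{theorem}
\noindent(Proof in \S\ref{p:ek}.)

Consequently, a solution of either equation is close to an approximate supersolution of both.

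\begin{lemma}\label{smooth}
Let $0<\eps\le r/4$. Let $v$ be a Borel function with oscillation at most $M$ in $B_{3r}(x_0)$, which solves either $\Lo^\eps v=0$ or $\D_pv=0$ in $B_{2r}(x_0)$. Then there is $\tilde v\in C^\infty(B_{2r}(x_0))$ such that, in $B_r(x_0)$,
\[
\max\big\{|\tilde v-v|,\ r^2\Lo^\eps\tilde v,\ r^2\D_p\tilde v\big\}\le CM(\eps/r)^\kappa .
\]
\end{lemma}
\noindent(Proof in \S\ref{p:smooth}.)

The next proposition adds up these local errors. It shows that the error is generated mainly in a layer of width comparable to $\eps$. Let
\[
\varrho_\eps:=\sup_{\oO}|\M^\eps u-u| .
\]

\begin{propo}\label{sum}
There is $K_0=K_0(N,p,\mu)$ such that the following holds for all $K\ge K_0$ and $\eps>0$. Let $v\in C(\oO)$ solve $\D_pv=0$ in $\Omega$. Suppose that, on every ball of radius $r\ge\eps$ contained in $\Omega$, both $v$ and $u_\eps$ have oscillation at most $Mr/\eps$. Then
\begin{equation}\label{sum1}
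\sup_{\{d>K\eps\}}|u_\eps-v|\le\sup_{\{K\eps/2\le d\le K\eps\}}|u_\eps-v|+CK^{1-\kappa}M .
\end{equation}
If $v=u$, then also
\begin{equation}\label{sum2}
E_\eps\le CK^2\varrho_\eps+CK^{1-\kappa}M .
\end{equation}
\end{propo}
\noindent(Proof in \S\ref{p:sum}.)

We can now state the main result.

\begin{theorem}\label{main}
There is $C=C(N,p,\mu)$ such that, for every $\eps>0$,
\begin{equation}\label{upper}
E_\eps=\sup_{\oO}|u_\eps-u|\le C\omega_u(\eps)
\end{equation}
and
\begin{equation}\label{lower}
\omega_u(\eps)\le C\Big(\sup_{0<s\le\eps}E_s+\omega_F(\eps)\Big).
\end{equation}
In particular $u_\eps\to u$ uniformly. If $F$ is Lipschitz and $0<\gamma\le1$, then $E_\eps=O(\eps^\gamma)$ as $\eps\to0$ if and only if $u\in C^{0,\gamma}(\oO)$, and this always holds for $\gamma=\beta/2$.
\end{theorem}
\noindent(Proof in \S\ref{p:main}.)

The exponent does depend on the domain. For example, let $N=p=2$ and $u=\operatorname{Im}z^{\pi/\theta}$ in the sector $\{0<|z|<1,\ 0<\arg z<\theta\}$, where $\pi<\theta<2\pi$. The boundary values have a Lipschitz extension $F$, and $\sup_{s\le\eps}E_s$ is comparable to $\eps^{\pi/\theta}$ for small $\eps$.

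\begin{corollary}\label{hessian}
Uniformly for $x$ in a compact subset of $\Omega$ and $|\xi|=1$,
\[
\frac{u_\eps(x+\eps\xi)-2u_\eps(x)+u_\eps(x-\eps\xi)}{\eps^2}
=\xi^TD^2u(x)\xi+O\big(\eps^\alpha+\omega_u(\eps)^{\frac\alpha{2+\alpha}}\big).
\]
\end{corollary}
\noindent(Proof in \S\ref{p:hessian}.)

Thus, for $p>2$, directions that attain the supremum in $\M^\eps u_\eps(x)$ up to $o(\eps^2)$ accumulate only at eigenvectors for the largest eigenvalue of $D^2u(x)$.

To describe the leading term of the error we need two boundary layer profiles. One is not enough, since $\M^1$ is not odd when $p>2$.

\begin{lemma}\label{profile}
There are Borel functions $U_\pm\colon\R\to\R$ and constants $c_\pm\in(0,1]$, depending only on $N$ and $p$, such that
\begin{enumerate}
\item $U_\pm(t)=0$ for $t<0$, and $t\le\pm U_\pm(t)\le t+1$ for $t\ge0$;
\item the functions $v(x)=U_\pm(x_N)$ satisfy $v=\M^1v$ in $\{x_N\ge0\}$;
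\item $\pm U_\pm(t)-t\to c_\pm$ as $t\to\infty$.
\end{enumerate}
\end{lemma}
\noindent(Proof in \S\ref{p:profile}.)

\begin{theorem}\label{expansion}
Suppose that $\Omega$ is a $C^1$ domain, that $F\in C^1(\R^N)$ has bounded gradient, and that $u|_{\oO}\in C^1(\oO)$. With $\nu$ the inner unit normal and $a^\pm=\max\{\pm a,0\}$, put
\[
a=\partial_\nu(u-F),\qquad g=c_+a^+-c_-a^-\qquad\text{on }\partial\Omega .
\]
Then the limit
\[
w:=\lim_{t\downarrow0}\frac{H[F+tg]-H[F]}t
\]
exists uniformly in $\oO$, and
\begin{equation}\label{exp}
\lim_{K\to\infty}\ \limsup_{\eps\to0}\ \sup_{\{d>K\eps\}}\Big|\frac{u_\eps-u}\eps-w\Big|=0 .
\end{equation}
Moreover $E_\eps=O(\eps)$ and $\liminf_{\eps\to0}E_\eps/\eps\ge\max|g|$, while $E_\eps=o(\eps)$ if and only if $a\equiv0$.

We have $w=g$ on $\partial\Omega$. On the open set where $\lambda_N(D^2u)$ is simple, with unit eigenvector $e(x)$, the function $w$ is a viscosity solution of
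\begin{equation}\label{linear}
\Delta w+(p-2)\,e^TD^2w\,e=0 .
\end{equation}
\end{theorem}
\noindent(Proof in \S\ref{p:expansion}.)

The hypothesis $u|_{\oO}\in C^1(\oO)$ holds whenever $\partial\Omega\in C^2$ and $F\in C^{1,\gamma}$ for some $\gamma>0$, by the global $C^{1,\gamma'}$ estimate for uniformly elliptic equations \cite{SS14}.

\section{Proofs}

We shall twice use the Arzel\`a--Ascoli theorem for sequences that are equicontinuous only up to an error tending to zero. The usual diagonal argument still gives a subsequence converging locally uniformly to a continuous function; compare \cite{MPR12}.

\subsection{Proof of Lemma \ref{dpp} (the discrete problem)}\label{p:dpp}

(i) For $\eta>0$ let $h_\eta=h+\eta|x|^2$. In $D$ we have
\[
h_\eta\le\M^\eps h_\eta-\frac{\Lambda\eta\eps^2}{N+p}\le\sup_{D+\overline B_\eps}h_\eta-\frac{\Lambda\eta\eps^2}{N+p}.
\]
So the supremum of $h_\eta$ over $D+\overline B_\eps$ is unchanged when $D$ is removed. Let $\eta\to0$.

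(ii) Let $X\subset\R^N$ be closed and let $f$ be bounded and continuous on $\R^N$. Define $Tv=\M^\eps v$ in $X$ and $Tv=f$ outside $X$. Let $\mathcal S$ be the class of bounded functions $v$ for which every set $\{v>t\}$ is a countable union of compact sets. Such functions are Borel. If $v\in\mathcal S$, then
\[
Y_t(v):=\{(x,\xi)\in X\times\mathbb S^{N-1}\colon\M^\eps_\xi v(x)>t\}
\]
is a countable union of compact sets. Indeed, the ball average of $v$ is continuous, and $\{f_1+f_2>t\}=\bigcup_{s\in\mathbb Q}\{f_1>s\}\cap\{f_2>t-s\}$ for any two functions. The projection of $Y_t(v)$ is $X\cap\{\M^\eps v>t\}$, so $T$ maps $\mathcal S$ into itself.

The iterates of $T$, started from the constant $\inf f$, increase to some $v\in\mathcal S$. By monotone convergence and an interchange of suprema,
\begin{equation}\label{fixed}
v=\M^\eps v\text{ in }X,\qquad v=f\text{ outside }X,\qquad\inf f\le v\le\sup f .
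\end{equation}

Take $X=\oO$ and $f=F$. We show that $v=u_\eps$. For every control,
\[
|x_{n\wedge\tau}|^2-\frac{\Lambda\eps^2}{N+p}(n\wedge\tau)
\]
is a martingale. Hence $\mathbb E^x_\sigma[\tau]\le\tau_0$, with $\tau_0<\infty$ independent of $x$ and $\sigma$. Since $v(x_{n\wedge\tau})$ is a bounded supermartingale, $u_\eps\le v$.

For the opposite inequality fix $\eta>0$. Each set $Y_{j\eta}(v)$, $j\in\mathbb Z$, has a Borel section over its projection: take the first compact piece whose fibre over $x$ is nonempty, and the lexicographically least point of that fibre. Use this section on $\oO\cap\{j\eta<v\le(j+1)\eta\}$. We obtain a control with $\M^\eps_{\sigma(x)}v(x)\ge v(x)-\eta$ in $\oO$. For this control $v(x_{n\wedge\tau})+\eta(n\wedge\tau)$ is a submartingale, so $u_\eps\ge v-\eta\tau_0$. Let $\eta\to0$.\qed

\subsection{Proof of Lemma \ref{pde} (the Dirichlet problem)}\label{p:pde}

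Let $m=N+p-3\ge1$ and
\[
\varphi_{z,r}(x)=1-\Big(\frac{\mu r}{2|x-z|}\Big)^m .
\]
The Hessian of $-|x|^{-m}$ has the eigenvalue $m|x|^{-m-2}$ with multiplicity $N-1$, and the eigenvalue $-m(m+1)|x|^{-m-2}$. Therefore
\begin{equation}\label{radial}
\D_p\varphi_{z,r}=-m(\mu r/2)^m|x-z|^{-m-2}<0 .
\end{equation}

Fix $y\in\partial\Omega$. For $k\in\mathbb Z$ let $z_k$ be the centre of a ball given by \eqref{cork} with $r=4^k$, and put $\varphi_k=\varphi_{z_k,4^k}$. Then $\frac12\le\varphi_k\le1$ in $\oO$. At points of $\oO$ with $|x-y|=4^{k+1}$,
\[
\varphi_k\ge1-(\mu/6)^m,\qquad\varphi_{k+1}\le1-(\mu/4)^m .
\]
Choose $\beta\in(0,1)$ with $4^\beta(1-(\mu/4)^m)<1-(\mu/6)^m$. Define $\psi_y(y)=0$ and
\[
\psi_y(x)=\min\{4^{k\beta}\varphi_k(x)\colon4^{k+1}>|x-y|\},\qquad x\in\oO\setminus\{y\}.
\]
Near the sphere where the $k$th function leaves the competition, it is strictly larger than the next one. So, away from $y$, $\psi_y$ is locally the minimum of finitely many supersolutions. It is therefore a viscosity supersolution in $\Omega$, and $-\psi_y$ is a subsolution because $\D_p(-\varphi_k)\ge-\D_p\varphi_k$. Also $\psi_y$ is continuous, and
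\[
\tfrac18|x-y|^\beta\le\psi_y(x)\le|x-y|^\beta .
\]
With these barriers, Perron's method and comparison give existence and uniqueness of $H[f]$. It is $C^2$ in $\Omega$ by (A). Comparison in $\Omega\cap B_r(y)$ gives
\begin{equation}\label{bdry}
|u(x)-u(y)|\le\omega_F(r)+8\omega_u(r)\big(|x-y|/r\big)^\beta,\qquad x\in\oO\cap\overline B_r(y).
\end{equation}

For a fixed vector $h$, both $u$ and $u(\cdot+h)$ are solutions in $\Omega\cap(\Omega-h)$. By comparison, their difference takes its extreme values on the boundary of this set. So in the definition of $\omega_u(s)$ it suffices to consider pairs $x,x'$ with $x'\notin\Omega$. If $x\notin\Omega$ as well, then $|u(x)-u(x')|\le\omega_F(s)$. Otherwise, apply \eqref{bdry} at a point $y\in\partial\Omega$ on the segment from $x$ to $x'$. This proves \eqref{modulus}.\qed

\subsection{Proof of Theorem \ref{ek} (the discrete Evans--Krylov estimate)}\label{p:ek}

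For $\eps=0$ the theorem follows from (A). For $\eps>0$ we iterate the following statement.

\begin{claim}\label{step}
There are $\theta\in(0,\frac18)$, $\eps_1\in(0,1)$ and $C_1$, depending on $N$ and $p$, with this property. Let $0<\eps\le\eps_1$ and let $Q$ be any quadratic with $\D_pQ=0$. If $v$ is Borel, $|v|\le1$ in $B_2$, and $\Lo^\eps(v+Q)=0$ in $B_1$, then there is a quadratic $P$ with coefficients bounded by $C_1$ such that
\[
\D_p(P+Q)=0,\qquad|v-P|\le\theta^{2+\alpha}\ \text{ in }B_{2\theta}.
\]
\end{claim}

\begin{proof}
By (A) there is $C_0$ such that, for every solution as in (A) bounded by $1$, the second order Taylor polynomial at $0$ has coefficients bounded by $C_0$, and the remainder is at most $C_0|x|^{2+\bar\alpha}$ in $B_{1/2}$. Let $C_1=C_0+1$, and fix $\theta\in(0,\frac18)$ with $C_0(2\theta)^{2+\bar\alpha}\le\frac12\theta^{2+\alpha}$. Suppose that the conclusion fails for a sequence $v_n$, $Q_n$, $\eps_n$ with $\eps_n\to0$.

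The equation reads $\sup_\xi(\Lo^{\eps_n}_\xi v_n+\Lo^0_\xi Q_n)=0$, and $\max_\xi\Lo^0_\xi Q_n=0$. Hence
\[
\inf_\xi\Lo^{\eps_n}_\xi v_n\le0\le\sup_\xi\Lo^{\eps_n}_\xi v_n\qquad\text{in }B_1,
\]
however large $Q_n$ may be. By (B), a subsequence of $v_n$ converges locally uniformly in $B_1$ to a continuous function $v$. The functions
\[
G_n(A):=\D_p\big(Q_n+\tfrac12x^TAx\big)
\]
of the symmetric matrix $A$ are convex, vanish at $0$, and have the ellipticity constants of $\D_p$. Along a further subsequence they converge locally uniformly to a function $G$ with the same properties.

Let $\phi$ be smooth and let $v-\phi$ have a strict local maximum at $\bar x\in B_1$. There are $x_n\to\bar x$ such that $v_n-\phi\le(v_n-\phi)(x_n)+\eps_n^3$ in a fixed neighbourhood of $\bar x$. By monotonicity of $\M^{\eps_n}$ and \eqref{taylor},
\[
0\le\Lo^{\eps_n}(\phi+Q_n)(x_n)+C\eps_n=G_n(D^2\phi(x_n))+O(\eps_n).
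\]
Thus $G(D^2\phi(\bar x))\ge0$. Minima are treated in the same way, so $G(D^2v)=0$ in the viscosity sense.

Let $P$ be the second order Taylor polynomial of $v$ at $0$. Then $G(D^2P)=0$ and $|v-P|\le\frac12\theta^{2+\alpha}$ in $B_{2\theta}$. The quadratics
\[
P_n=P-\frac{G_n(D^2P)}{2\Lambda}|x|^2
\]
satisfy $\D_p(P_n+Q_n)=0$ and tend to $P$. For large $n$ they have all the required properties, a contradiction.
\end{proof}

To prove the theorem, normalize so that $x_0=0$, $r=1$, $M=1$ and $|v|\le1$ in $B_2$. Starting with $P_0=0$, we construct quadratics $P_k$ such that
\[
\D_pP_k=0,\qquad|v-P_k|\le\theta^{k(2+\alpha)}\ \text{ in }B_{2\theta^k}.
\]
As long as $\eps\le\eps_1\theta^k$, Claim \ref{step} applies, with step $\eps\theta^{-k}$, to the function $\theta^{-k(2+\alpha)}(v-P_k)(\theta^kx)$ and the quadratic $Q=\theta^{-k(2+\alpha)}P_k(\theta^kx)$. With the resulting $P$ we put
\[
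P_{k+1}(x)=P_k(x)+\theta^{k(2+\alpha)}P(\theta^{-k}x).
\]
Stop at the first $n\ge0$ with $\eps>\eps_1\theta^n$. Summing geometric series, we get $|D^2P_n|\le C$ and $|P_n-P_k|\le C\theta^{k(2+\alpha)}$ in $B_{2\theta^k}$ for $k\le n$. Hence $|v-P_n|\le C\theta^{k(2+\alpha)}$ in $B_{2\theta^k}$ for all $k\le n$. Since $\theta^n<\eps/\eps_1$, the quadratic $P_n$ is the one required.\qed

\subsection{Proof of Lemma \ref{smooth} (mollification)}\label{p:smooth}

Normalize so that $x_0=0$, $r=1$ and $M=1$. Let $\delta=\eps^{\kappa/2}$. Then
\[
\eps\le\delta\le\tfrac12,\qquad\eps^2\delta^{\alpha-2}=\delta^2=\eps^\kappa .
\]
Put $\tilde v=v*\zeta_\delta$, where $\zeta_\delta$ is a standard nonnegative radial mollifier supported in $B_\delta$.

Fix $x\in B_1$. Theorem \ref{ek}, applied in $B_1(x)$, gives a quadratic $P$ with $|D^2P|\le C$ and $|v-P|\le C\delta^{2+\alpha}$ in $B_{2\delta}(x)$. Since $|P*\zeta_\delta-P|\le C\delta^2$, we obtain $|\tilde v(x)-v(x)|\le C\delta^2$. In $B_\delta(x)$ we have
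\[
|D^4\tilde v|=|(v-P)*D^4\zeta_\delta|\le C\delta^{\alpha-2},
\]
so \eqref{taylor} yields
\begin{equation}\label{switch}
|\Lo^\eps\tilde v(x)-\D_p\tilde v(x)|\le C\eps^\kappa .
\end{equation}
Finally, let $s\in\{0,\eps\}$ be such that $\Lo^sv=0$. Then $\Lo^s_\xi\tilde v=(\Lo^s_\xi v)*\zeta_\delta\le0$ in $B_1$ for every $\xi$. Thus one of the two terms in \eqref{switch} is nonpositive, and both are at most $C\eps^\kappa$.\qed

\subsection{Proof of Proposition \ref{sum} (summation over the scales)}\label{p:sum}

We may assume $M>0$. Let $r_k=2^kK\eps$, and fix $n\ge1$ with $r_n\ge\diam\Omega$. Let $h$ be either of the functions $\pm(u_\eps-v)$.

\emph{Step 1: a barrier.} Let $Z_k=\{z\colon\dist(z,\Omega)\ge\mu r_k\}$. We require $K_0\ge\max\{12,2/\mu\}$, so that $0\le\varphi_{z,r_k}\le1$ in $\Omega_\eps$ for $z\in Z_k$. For $x\in\oO$ we have $\eps/|x-z|\le1/(\mu K_0)$, and the error in \eqref{taylor} for $\varphi_{z,r_k}$ is at most $C\eps^2(\mu r_k/2)^m|x-z|^{-m-4}$. If $K_0$ is large, \eqref{radial} therefore gives
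\begin{equation}\label{strict}
\Lo\varphi_{z,r_k}\le-\tfrac m2(\mu r_k/2)^m|x-z|^{-m-2}\qquad\text{in }\oO,
\end{equation}
both for $\Lo=\Lo^\eps$ and for $\Lo=\D_p$. With weights $b_k\ge0$ to be chosen, put
\[
\Psi(x)=\sum_{k=0}^nb_k\min_{z\in Z_k}\varphi_{z,r_k}(x),\qquad x\in\Omega_\eps .
\]
Then $0\le\Psi\le\sum b_k$.

Given $x_0\in\oO$, let $z_j$ be a point of $Z_j$ nearest to $x_0$, and put $\Phi=\sum_jb_j\varphi_{z_j,r_j}$. This function is smooth, $\Phi\ge\Psi$, and $\Phi(x_0)=\Psi(x_0)$. Let $k$ be the least index with $d(x_0)\le r_k$. By \eqref{cork}, $|x_0-z_k|\le2r_k$. Sublinearity and \eqref{strict} give, for both operators,
\begin{equation}\label{Phi}
\Lo\Phi\le-c\,b_kr_k^{-2}\qquad\text{in }\oO\cap B_{r_k}(x_0).
\end{equation}

\emph{Step 2: points with $d(x_0)>K\eps$.} Here $k\ge1$. Put $r=d(x_0)/3$, so that $r_k/6<r\le r_k/3$ and $r\ge4\eps$. Let
\[
\eta_k=M(2^kK)^{1-\kappa}.
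\]
We apply Lemma \ref{smooth} in $B_{3r}(x_0)\subset\Omega$. If $h=u_\eps-v$, take $\tilde h=u_\eps-\tilde v$ and $\Lo=\Lo^\eps$. If $h=v-u_\eps$, take $\tilde h=v-\tilde u_\eps$ and $\Lo=\D_p$. In both cases
\[
|\tilde h-h|\le C\eta_k,\qquad\Lo\tilde h\ge-C\eta_kr^{-2}\qquad\text{in }B_r(x_0).
\]
Choose $b_k=A\eta_k$ for $k\ge1$, where $A=A(N,p,\mu)$ is large. By \eqref{Phi} there is $c'>0$, independent of $A$, such that
\[
\Lo\big(\tilde h-\Phi-c'A\eta_kr^{-2}|x-x_0|^2\big)\ge0\qquad\text{in }B_{r/2}(x_0).
\]
Lemma \ref{dpp}(i) in the first case, and the classical maximum principle in the second, give
\[
(\tilde h-\Phi)(x_0)\le\sup_{B_r(x_0)}(\tilde h-\Phi)-\tfrac14c'A\eta_k .
\]
For $A$ large enough, it follows that
\begin{equation}\label{gain}
(h-\Psi)(x_0)\le\sup_{B_r(x_0)}(h-\Psi)-\eta_k .
\end{equation}
Note that $\eta_k\ge\eta_n>0$. Since $\kappa>1$, we also have
\begin{equation}\label{weights}
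\sum_{k=1}^nb_k\le CK^{1-\kappa}M .
\end{equation}

The ball $B_r(x_0)$ lies in $\{d\ge K\eps/2\}$. By \eqref{gain}, the supremum of $h-\Psi$ over $\{d\ge K\eps/2\}$ equals its supremum over $\{K\eps/2\le d\le K\eps\}$. Taking $b_0=0$ and using \eqref{weights}, we obtain \eqref{sum1}.

\emph{Step 3: points of $\oO$ with $d(x_0)\le K\eps$.} Now let $v=u$, so that $h$ is defined in $\R^N$ and vanishes outside $\oO$. Put $S=\sup_{\Omega_\eps}(h-\Psi)$. For either choice of sign, sublinearity gives $h\le\M^\eps h+\varrho_\eps$ in $\oO$. By \eqref{Phi} with $k=0$,
\begin{align*}
h(x_0)&\le\M^\eps(h-\Phi)(x_0)+\M^\eps\Phi(x_0)+\varrho_\eps\\
&\le S+\Psi(x_0)-c\,b_0K^{-2}+\varrho_\eps .
\end{align*}
Take $b_0=K^2(\varrho_\eps+\eta)/c$ with $\eta>0$. Together with \eqref{gain}, this shows that $\sup_{\oO}(h-\Psi)<S$. So $S$ is the supremum over $\Omega_\eps\setminus\oO$, where $h-\Psi\le0$. Hence $h\le\sum b_k$, and \eqref{sum2} follows as $\eta\to0$.\qed

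\subsection{Proof of Theorem \ref{main} (the order of the error)}\label{p:main}

\subsubsection{The upper bound}
Clearly $\varrho_\eps\le\omega_u(\eps)$. On a ball of radius $r\ge\eps$ the oscillation of $u$ is at most $3r\omega_u(\eps)/\eps$, and that of $u_\eps$ exceeds it by at most $2E_\eps$. So \eqref{sum2} holds with $M=3\omega_u(\eps)+2E_\eps$:
\[
E_\eps\le CK^2\omega_u(\eps)+CK^{1-\kappa}\big(\omega_u(\eps)+E_\eps\big).
\]
Fix $K\ge K_0$ with $CK^{1-\kappa}\le\frac12$. Since $E_\eps<\infty$, we obtain \eqref{upper}.

\subsubsection{The lower bound}
First observe that $u_s=\M^su_s$ in $\oO$ implies $\varrho_s\le2E_s$.

Suppose that \eqref{lower} fails for every $C$. Then for each $n$ there is a counterexample with $C=n$, consisting of a set $\Omega^n$ satisfying \eqref{cork}, data $F^n$, the solution $u^n$, and a step size. The problem is invariant under translations, dilations, addition of constants and multiplication by positive constants. We may therefore assume that the step size is $1$ and $\omega_{u^n}(1)=1$. By Lemma \ref{pde} we may also assume
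\[
0\notin\Omega^n,\qquad u^n(0)=F^n(0)=0,\qquad\max_{\overline B_1}|u^n|\ge\tfrac12 .
\]
Then $\omega_{F^n}(1)\le1/n$, and
\begin{gather}
|u^n(x)|\le1+|x|,\qquad|F^n(x)|\le(1+|x|)/n,\label{growth}\\
|\M^su^n-u^n|\le2/n\quad\text{in }\Omega^n,\qquad0<s\le1 .\label{residual}
\end{gather}
By \eqref{modulus}, $\omega_{u^n}(s)\le2/n+Cs^\beta$ for $s\le1$. After passing to a subsequence, $u^n$ converges locally uniformly in $\R^N$ to a continuous function $U$ with $|U|\le1+|x|$ and $U\not\equiv0$.

Let $x\in\R^N$. If $\liminf_n\dist(x,\Omega^n)=0$, then \eqref{residual} gives $\M^sU(x)=U(x)$ for all $s\le1$. Otherwise $U$ vanishes near $x$ by \eqref{growth}, and the same identity holds for small $s$. Consequently, if a smooth $\phi$ touches $U$ from above at $x$, then $\Lo^s\phi(x)\ge0$ for small $s$, and so $\D_p\phi(x)\ge0$. The same reasoning applies from below. Thus $U$ is a viscosity solution of $\D_pU=0$ in all of $\R^N$. By (A),
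\[
|D^2U(x)|\le CR^{-2}\sup_{B_R(x)}|U|\longrightarrow0\qquad\text{as }R\to\infty,
\]
so $U$ is affine.

The set $B_2\setminus\Omega^n$ contains a ball of radius $\mu$. Indeed, either $B_1$ is disjoint from $\Omega^n$, or it contains a point of $\partial\Omega^n$ and \eqref{cork} applies. A subsequence of the centres converges, and \eqref{growth} shows that $U$ vanishes on a ball. Hence $U\equiv0$, a contradiction.

\subsubsection{H\"older rates}
Let $F$ be Lipschitz. Splitting segments at points of $\partial\Omega$, we see that $u\in C^{0,\gamma}(\oO)$ if and only if $\omega_u(\eps)=O(\eps^\gamma)$ as $\eps\to0$. By \eqref{upper} and \eqref{lower}, this is equivalent to $E_\eps=O(\eps^\gamma)$. Finally, \eqref{modulus} with $r=\sqrt s$ gives $\omega_u(s)=O(s^{\beta/2})$.\qed

\subsection{Proof of Corollary \ref{hessian} (second differences)}\label{p:hessian}

Fix $r>0$ such that $d>2r$ on the compact set. In this proof constants may also depend on $r$ and $\sup|F|$. Let $P$ be the quadratic given by Theorem \ref{ek} for $u_\eps$ in $B_r(x)$, and let $P'$ be the second order Taylor polynomial of $u$ at $x$. For $\eps\le s<r$ we have $|P-P'|\le E_\eps+Cs^{2+\alpha}$ in $B_s(x)$. Hence
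\[
|D^2P-D^2u(x)|\le C(E_\eps s^{-2}+s^\alpha).
\]
The second difference quotient of $u_\eps$ differs from $\xi^TD^2P\,\xi$ by at most $C\eps^\alpha$. Take $s=\eps+E_\eps^{1/(2+\alpha)}$, which is less than $r$ for small $\eps$, and use \eqref{upper}.\qed

\subsection{Proof of Lemma \ref{profile} (the boundary layer profiles)}\label{p:profile}

We need an estimate of Phragm\'en--Lindel\"of type.

\begin{lemma}\label{pl}
Let $R\ge3$ and $D\subset B_R\cap\{x_N\ge-1\}$. Let $h\le1$ be bounded and Borel in $B_{R+1}$. If $h\le\M^1h$ in $D$ and $h\le0$ in $B_R\setminus D$, then
\[
h(te_N)\le C(t+2)/R,\qquad0\le t<R .
\]
\end{lemma}

\begin{proof}
Let
\[
Q(x)=R^{-2}\big(|x|^2+\Lambda(x_N+2)(2R-x_N-2)\big).
\]
Then $\Lo^1_\xi Q=-2\Lambda(p-2)\xi_N^2R^{-2}\le0$. In $D+\overline B_1$ we have $0\le x_N+2\le2R$, so $Q\ge|x|^2/R^2$ there. Hence $h\le Q$ in $(D+\overline B_1)\setminus D$, and Lemma \ref{dpp}(i), applied to $h-Q$, gives $h\le Q$ in $D$. This proves the estimate if $te_N\in D$. Otherwise $h(te_N)\le0$.
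\end{proof}

Apply the construction \eqref{fixed} with $\eps=1$, $X=\{x_N\ge0\}$ and $f=\pm\min\{1,x_N^-\}$. All iterates depend only on $x_N$. We obtain functions $W_\pm(x_N)$, fixed by $\M^1$ in $X$, with
\[
0\le\pm W_\pm\le1,\qquad W_\pm(t)=\mp t\quad\text{for }-1\le t<0 .
\]
Put $U_\pm(t)=\pm t+W_\pm(t)$ for $t\ge-1$, and $U_\pm(t)=0$ for $t<-1$. Property (1) is clear. Property (2) holds because $\M^1(v+\ell)=\M^1v+\ell$ for affine $\ell$.

Let $W=W_\pm$, $T\ge1$ and $J_T=[T-1,T)$. Consider the two functions
\[
W(T+x_N)-\sup_{J_T}W\qquad\text{and}\qquad\inf_{J_T}W-W(T+x_N),
\]
redefined as $0$ for $x_N<-1$. Both satisfy the hypotheses of Lemma \ref{pl} with $D=B_R\cap X$; for the second we use $\M^1(-v)\ge-\M^1v$. Letting $R\to\infty$, we get
\begin{equation}\label{trap}
\inf_{J_T}W\le W(t)\le\sup_{J_T}W,\qquad t\ge T .
\end{equation}
By (B), applied around $Te_N$ with radius $T/3$, the oscillation of $W$ on $J_T$ tends to $0$ as $T\to\infty$. So the limits $c_\pm=\lim_{t\to\infty}\pm W_\pm(t)\in[0,1]$ exist, which is (3).

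It remains to show that $c_\pm>0$. Let $V=\pm W_\pm\ge0$. For either sign, the mean value equation implies
\[
V(t)\ge qI(t)\quad\text{for }t\ge0,\qquad I(t):=\fint_{B_1}V(t+z_N)\,dz .
\]
Since $V>0$ on $[-1,0)$, the continuous function $I$ is positive on $[0,1)$. Then $V>0$ on $[0,1)$, and so $I(1)>0$ as well. By \eqref{trap} with $T=1$, $c_\pm\ge q\min_{[0,1]}I>0$.\qed

\subsection{Proof of Theorem \ref{expansion} (the leading term)}\label{p:expansion}

In this proof constants may also depend on $\Omega$ and $F$. The hypotheses make $u$ Lipschitz in $\R^N$, so $E_\eps\le C\eps$ by Theorem \ref{main}.

\emph{Step 1: the function $w$.} A sum of solutions is a supersolution, so $H$ is sublinear by comparison. Hence $w_t:=(H[F+tg]-u)/t$ is nondecreasing in $t>0$, and
\begin{equation}\label{sandwich}
-H[-g]\le w_t\le H[g].
\end{equation}
Thus $w_t$ decreases to a limit $w$ as $t\downarrow0$. Since $\D_p(\pm w_t)\ge0$, estimate (B) with $\eps=0$ shows that $w$ is continuous in $\Omega$. By \eqref{sandwich} it is continuous up to the boundary, where it equals $g$. The convergence is uniform by Dini's theorem. Moreover,
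\[
\Delta w_t+(p-2)\frac{\lambda_N(D^2u+tD^2w_t)-\lambda_N(D^2u)}t=0 .
\]
Where $\lambda_N(D^2u)$ is simple, these elliptic operators converge locally uniformly to the one in \eqref{linear}. The stability of viscosity solutions gives \eqref{linear}.

\emph{Step 2: the error at the edge of the layer.} For $K\ge\max\{K_0,4\}$ let
\[
\vartheta(K)=\max_\pm\ \sup_{t\ge K/2-1}|\pm U_\pm(t)-t-c_\pm| .
\]
By Lemma \ref{profile}, $\vartheta(K)\to0$ as $K\to\infty$. Let $y(x)$ be a point of $\partial\Omega$ nearest to $x$. We claim that
\begin{equation}\label{edge}
\limsup_{\eps\to0}\ \sup_{K\eps/2\le d(x)\le K\eps}\Big|\frac{u_\eps(x)-u(x)}\eps-g(y(x))\Big|\le C\vartheta(K).
\end{equation}

Fix $R>K$ and $\eta\in(0,1)$. Given a point in the layer, choose coordinates in which its nearest boundary point is $0$ and $\nu(0)=e_N$. The point is then $\eps te_N$ with $K/2\le t\le K$. Write $a=a(0)$, and put
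\[
V(x)=\frac{u_\eps(\eps x)-F(0)}\eps-DF(0)\cdot x,\qquad D=B_R\cap\eps^{-1}\oO .
\]
Then $V=\M^1V$ in $D$. Since $u-F$ vanishes on $\partial\Omega$, its gradient at $0$, taken from inside, is $ae_N$. By the $C^1$ hypotheses, the following hold for all small $\eps$, uniformly in the boundary point:
\begin{gather}
B_R\cap\{x_N\ge\eta\}\subset D\subset\{x_N\ge-\eta\},\qquad|V|\le\eta\ \text{ in }B_R\setminus D,\label{flat}\\
\Big|V(x)-ax_N^+-\frac{(u_\eps-u)(\eps x)}\eps\Big|\le\eta\qquad\text{in }B_{R+1}.\label{close}
\end{gather}
In particular $|V-ax_N^+|\le C$ in $B_{R+1}$, with $C$ independent of $R$, $\eta$ and $\eps$.

Let $U=|a|U_+$ if $a\ge0$, and $U=|a|U_-$ if $a<0$. We compare $V$ with two translates of $U$. By \eqref{flat}, the function $U(x_N+\eta)$ is fixed by $\M^1$ in $D$, and it is nonnegative or nonpositive according to the sign of $a$. The function $U(x_N-\eta)$ vanishes in $B_R\setminus D$. It is fixed by $\M^1$ where $x_N\ge\eta$, it vanishes where $x_N<\eta$, and it does not change sign. It is therefore a subsolution of the mean value equation everywhere if $a\ge0$, and a supersolution everywhere if $a<0$.

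For $a\ge0$ put $\overline U=U(x_N+\eta)$ and $\underline U=U(x_N-\eta)$; for $a<0$ interchange the two definitions. In both cases
\[
\M^1\overline U\le\overline U,\quad\underline U\le\M^1\underline U\quad\text{in }D,\qquad\underline U\le0\le\overline U\quad\text{in }B_R\setminus D .
\]
Both functions differ from $ax_N^+$ by at most $2|a|$. After division by a constant $C$, Lemma \ref{pl} applies to $V-\overline U-\eta$ and to $\underline U-V-\eta$. We obtain
\[
\underline U(te_N)-\eta-CK/R\le V(te_N)\le\overline U(te_N)+\eta+CK/R .
\]
By the definitions of $g$ and $\vartheta$, both $\overline U(te_N)$ and $\underline U(te_N)$ are within $|a|(\eta+\vartheta(K))$ of $at+g(0)$. With \eqref{close}, this gives
\[
\Big|\frac{(u_\eps-u)(\eps te_N)}\eps-g(0)\Big|\le C\big(\vartheta(K)+\eta+K/R\big).
\]
Let first $\eps\to0$, and then $\eta\to0$ and $R\to\infty$. This proves \eqref{edge}.

\emph{Step 3: the interior.} We apply \eqref{sum1} to $v=H[F+\eps g]=u+\eps w_\eps$. Since $u$ is Lipschitz and $|u_\eps-u|+|v-u|\le C\eps$, we may take $M=C\eps$. By \eqref{sandwich}, for fixed $K$ we have $w_\eps(x)-g(y(x))\to0$ uniformly in the layer $\{K\eps/2\le d\le K\eps\}$. Hence \eqref{sum1} and \eqref{edge} give
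\[
\limsup_{\eps\to0}\ \sup_{\{d>K\eps\}}\Big|\frac{u_\eps-u}\eps-w_\eps\Big|\le C\vartheta(K)+CK^{1-\kappa}.
\]
Since $w_\eps\to w$ uniformly and $\kappa>1$, this proves \eqref{exp}.

It follows that $\liminf E_\eps/\eps\ge\sup_\Omega|w|\ge\max|g|$. As $c_\pm>0$, this is positive unless $a\equiv0$. If $a\equiv0$, then $u\in C^1(\R^N)$, so $\varrho_\eps=o(\eps)$. In that case \eqref{sum2} gives $\limsup E_\eps/\eps\le CK^{1-\kappa}$ for every $K\ge K_0$, and therefore $E_\eps=o(\eps)$.\qed

\end{document}
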